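# How Many Factors Does a Linear Model of Coregionalization Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many latent processes the linear model of coregionalization needs in order to represent a $p$-variate stationary field on $\mathbb Z^d$. For cross spectral densities that are bounded below and have Hölder smoothness $\beta$, the best $J$-factor model leaves a fraction of order $(p/J)^{\beta/d}$ of the variance unexplained in the worst case. This law holds up to a threshold, beyond which the error is exactly zero. The threshold has order $p^2$ when $\beta\ge d/2$ and $p(p/\log p)^{d/(2\beta)}$ when $\beta<d/2$. For spectra that may be singular, the rate saturates at smoothness two. We deduce the number of factors needed for minimax estimation from incomplete gridded data. We also show that a multivariate Matérn model with nondegenerate coherence is reproduced exactly up to frequency $\Omega$ by $O(p^2\log\Omega)$ factors, and that the logarithm is necessary.

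## 1 Introduction

Satellite instruments, monitoring networks and climate simulators record many variables at each location. The standard way to model them jointly is to write each variable as a linear combination of $J$ independent univariate fields. This is the linear model of coregionalization (LMC) of geostatistics (Goulard and Voltz, 1992; Genton and Kleiber, 2015), which is also the basic multi-output Gaussian process of machine learning (Álvarez et al., 2012). Anyone who uses it must choose $J$, and would like to know what is lost by that choice.

The literature gives qualitative answers in both directions. Kleiber (2017) showed that the LMC restricts the coherence at high frequencies in ways that the multivariate Matérn model of Gneiting et al. (2010) does not. Simpson et al. (2021) showed that, with $J$ unbounded, LMCs are dense among stationary models with symmetric cross covariances, but gave no rate. Guinness (2018) estimated cross spectra nonparametrically from incomplete grids and decomposed them into an LMC plus a residual, maximizing the variance explained by the factors. He found the optimal latent spectra for given loadings when $J=1,2$, and left larger $J$ open. We know of no result that says how fast the unexplained variance falls with $J$, or when it vanishes.

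This paper answers both questions, with upper and lower bounds that match up to constants independent of $p$ and $J$. The lower bound allows arbitrary loadings and arbitrary latent spectra, while the upper bound before the threshold uses latent spectra that are fixed in advance. Optimizing the latent spectra therefore gains at most a constant factor in the worst case. At the threshold a different mechanism takes over, and a fixed set of loadings absorbs the whole residual at every frequency.

Several tools are borrowed. The upper rate rests on classical trigonometric approximation. The lower bound counts sign patterns, as in Warren (1968) and Alon et al. (1985); the closest work is Malykhin (2022), who obtained sharp rates for low-rank approximation of smooth functions in this way. A direct count gives nothing once $J$ exceeds order $p^2$, because there are then more unknowns than matrix entries. We pass this point by using positivity, through Maurey's sampling argument (Pisier, 1981). The matching construction uses $\varepsilon$-nets as Vu (2005) did for random polytopes. Approximating the entire positive semidefinite cone by polyhedra is known to be expensive (Aubrun and Szarek, 2017; Fawzi, 2021), but we need only a small ball inside it.

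## 2 Constructing Factor Models

### 2.1 Model and Notation

Let $Y$ be a mean-zero stationary field on $\mathbb Z^d$ with $p\ge2$ components. Its cross spectral density (CSD) $f$ is defined on the torus $[0,1]^d$ by
$$\Gamma(h)=E\{Y(x)Y(x+h)^T\}=\int f(\omega)e^{2\pi i\omega\cdot h}\,d\omega .$$
We assume that $\Gamma(h)=\Gamma(-h)$, so that $f$ is real, symmetric and even. Corollary 2 removes this assumption.

The LMC $\sum_{j\le J}A_jW_j(x)$ has CSD
$$S(\omega)=\sum_{j=1}^J g_j(\omega)A_jA_j^T,\qquad A_j\in\mathbb R^p,\quad g_j\ge0, \tag{1}$$
where the $g_j$ are even and integrable. Write $\mathcal M_J$ for the set of these functions. Our constructions may ignore evenness, since replacing $S(\omega)$ by $\{S(\omega)+S(-\omega)\}/2$ preserves every upper bound that we prove. The *cone* of $A_1,\dots,A_J$ is the set of nonnegative combinations of the matrices $A_jA_j^T$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the positive semidefinite order. For $\beta>0$, let $r$ be the largest integer below $\beta$. Let $\|\varphi\|_\beta$ be the largest of $\sup|\varphi|$ and the $(\beta-r)$-Hölder constants of the partial derivatives of order $r$. Fix $L>1$ and define
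$$\mathcal G_p=\{f\succeq0:\ \|u^Tfu\|_\beta\le L\text{ for all unit }u\},\qquad \mathcal F_p=\{f\in\mathcal G_p: f\succeq I\}.$$
Thus $\mathcal F_p$ contains the fields in which every normalized combination of the variables has a smooth spectrum between $1$ and $L$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,\beta,L$, and $\asymp$ means equality up to such constants.

Jackson's theorem gives a linear operator that maps $\varphi$ to a trigonometric polynomial of degree at most $n$ in each variable, with uniform error at most $Cn^{-\beta}\|\varphi\|_\beta$ (Nikol'skii, 1975). Apply it entrywise to $f\in\mathcal G_p$. By linearity it also acts on each $u^Tfu$, so the result $T_n$ satisfies
$$\sup_\omega\|f(\omega)-T_n(\omega)\|\le e_n:=Cn^{-\beta}. \tag{2}$$

### 2.2 Two Constructions

The first construction handles the smooth part of a spectrum.

**Lemma 1.** *Let $T$ be a real symmetric $p\times p$ trigonometric polynomial of degree at most $n\ge1$ in each variable, with $aI\preceq T\preceq bI$ and $a>0$. Then $T$ has the form (1) with at most $C_d\,p\,(bn/a)^d$ terms.*

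*Proof.* Let $\phi\ge0$ be a product Jackson kernel of degree at most $m$ in each variable, so that $\int\phi=1$ and $\int|\nu|\phi(\nu)\,d\nu\le C_d/m$. Let $\Phi$ denote convolution with $\phi$. For a symmetric matrix polynomial $P$ of degree at most $n$, Bernstein's inequality applied to $u^TPu$ gives
$$\sup\|P-\Phi P\|\le C_d'(n/m)\sup\|P\|.$$
Take $m=\lceil2C_d'nb/a\rceil$. The series $\tilde T=\sum_{i\ge0}(\mathrm{Id}-\Phi)^iT$ converges to a polynomial of degree at most $n$, with $\Phi\tilde T=T$ and $\sup\|\tilde T-T\|\le a$. Hence $\tilde T\succeq0$.

The integrand in $T(\omega)=\int\tilde T(\nu)\phi(\omega-\nu)\,d\nu$ has degree at most $n+m$. The integral therefore equals the average over a regular grid of $(n+m+1)^d$ points. Each matrix $\tilde T(\nu)$ on the grid is a sum of $p$ matrices $AA^T$. ∎

The second construction handles a small residual, however it depends on frequency.

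**Lemma 2.**

*(i) There are $p^2$ vectors whose cone contains $I+U$ for every symmetric $U$ with $\|U\|\le p^{-1/2}$.*

*(ii) For $1\le k\le p/4$, there are at most $Cp^2e^{2k}$ vectors whose cone contains $I+U$ for every symmetric $U$ with $\|U\|\le(k/p)^{1/2}$. Here $C$ is absolute.*

*Proof.* (i) The absolute row sums of $U$ are at most $\sqrt p\,\|U\|\le1$. So $I+U$ is diagonally dominant, and lies in the cone of the coordinate vectors and their pairwise sums and differences.

(ii) Let $P_U$ be the law $N(0,I+U)$, where $\|U\|^2\le k/p$. Suppose that $Z$ is symmetric and $\operatorname{tr}\{Z(I+U)\}<0$. Under $P_U$, the variable $\xi^TZ\xi$ has negative mean. Its centered version is $V=\sum\lambda_i(\zeta_i^2-1)$ with independent standard normal $\zeta_i$, so $EV^4\le15(EV^2)^2$. By the Cauchy–Schwarz and Hölder inequalities,
$$P_U(\xi^TZ\xi<0)\ge P(V<0)\ge\frac{(E|V|)^2}{4EV^2}\ge\frac{(EV^2)^2}{4EV^4}\ge\frac1{60}.$$
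Also $\int(dP_U/dP_0)^2\,dP_0=\det(I-U^2)^{-1/2}\le e^k$. Another application of Cauchy–Schwarz gives
$$P_0(\xi^TZ\xi<0)\ge e^{-k}/3600. \tag{3}$$

The sets $\{\xi:\xi^TZ\xi<0\}$ have Vapnik–Chervonenkis dimension $D\le p^2$. The $\varepsilon$-net theorem says that, for $\varepsilon\le1/2$, some set of at most $C(D/\varepsilon)\log(1/\varepsilon)$ points meets every member of such a class that has probability at least $\varepsilon$ (Haussler and Welzl, 1987; Blumer et al., 1989). Take such a set for $P_0$ and $\varepsilon=e^{-k}/3600$. It has at most $Cp^2e^{2k}$ points.

If $I+U$ were outside its cone, Farkas' lemma would give a $Z$ with $\operatorname{tr}\{Z(I+U)\}<0$ and $A^TZA\ge0$ at every point $A$ of the net. This contradicts (3). ∎

A finitely generated cone is a finite union of simplicial cones, on each of which the weights are linear. The weights in Lemma 2 can therefore be taken to be bounded Borel functions of $U$.

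## 3 Factor Decompositions

### 3.1 Limits on Sharing Loadings

Any $K$ positive semidefinite matrices lie in the cone of $Kp$ vectors. The next lemma shows that order $Kp$ vectors are also necessary, even approximately, unless Lemma 2 comes into play. Its conclusion concerns a positive fraction of the eigenvalues, so it applies to many different losses.

**Lemma 3.** *There are absolute constants $\eta\in(0,1)$, $C_0$ and $p_0$ with the following property. Let $p\ge p_0$, $0<\delta\le1/2$ and $J\le\eta Kp$. Suppose that*
$$J\le\eta p^2\qquad\text{or}\qquad\delta^2\ge C_0(\log J)/p. \tag{4}$$
*Then there are symmetric $U_1,\dots,U_K$ of norm at most one such that, whenever $S_1,\dots,S_K$ lie in the cone of some $J$ vectors, the matrix $I+\delta U_k-S_k$ has more than $\eta p$ eigenvalues of modulus greater than $\eta\delta$ for at least $K/2$ indices $k$.*

*Proof.* Put $q=p(p-1)/2\ge p^2/4$. There are $2^q$ symmetric matrices with zero diagonal and off-diagonal entries $\pm1$. For an absolute $C_1\ge1$, at least half have norm at most $C_1\sqrt p$ (Vershynin, 2018, Corollary 4.4.8). Call a $K$-tuple $(W_k)$ of these *admissible*, and set $U_k=W_k/(C_1\sqrt p)$. There are at least $2^{Kq-K}$ admissible tuples. We show that the conclusion fails for fewer than this number.

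Suppose it fails for a tuple, with loadings $A_1,\dots,A_J$ and matrices $S_k$. Then there is a set $\mathcal K$ of $M=\lceil K/2\rceil$ indices such that, for each $k\in\mathcal K$, some orthogonal projection $P_k$ of corank at most $r=\lfloor\eta p\rfloor$ satisfies
$$\|P_k(I+\delta U_k-S_k)P_k\|\le\eta\delta. \tag{5}$$

*Step 1: few loadings are needed at each index.* We claim that for each $k\in\mathcal K$ there is a combination $S_k'$ of $n\le\eta p^2$ matrices $A_jA_j^T$ with
$$\|P_k(S_k-S_k')P_k\|_F\le\eta\delta\sqrt p. \tag{6}$$
Moreover, the list of indices $j$ that it uses is one of at most $e^{\eta p^2}$ lists fixed in advance.

If $J\le\eta p^2$, take $n=J$ and $S_k'=S_k$. Otherwise, note that (5) gives $t:=\operatorname{tr}(P_kS_kP_k)\le2p$. We may assume $t>0$. Because the weights in $S_k$ are nonnegative, $P_kS_kP_k=t\,E(bb^T)$, where $b$ is a random choice among the unit vectors $P_kA_j/|P_kA_j|$. The average of $n$ independent copies of $t\,bb^T$ has mean squared Frobenius error at most $4p^2/n$. Some realization therefore gives (6) with $n=\lceil4p/(\eta\delta)^2\rceil$.

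Take $C_0=5/\eta^3$, and $p_0$ so large that $\eta p_0^2\ge3$. Then (4) gives $n\le5p/(\eta\delta)^2\le\eta p^2/\log J$. Hence $n\le\eta p^2$ and $J^n\le e^{\eta p^2}$, which proves the claim.

*Step 2: the signs of $W_k$ are nearly determined.* Let $X_k=I+\delta U_k-S_k'$. By (5) and (6), $\|P_kX_kP_k\|_F\le2\eta\delta\sqrt p$. The matrix $X_k-P_kX_kP_k$ has rank at most $2r$, so it equals $B_kD_k^T$ for some $p\times2r$ matrices $B_k,D_k$. Thus
$$\delta U_k=(S_k'+B_kD_k^T)-I+P_kX_kP_k.$$
The off-diagonal entries on the left have modulus $\delta/(C_1\sqrt p)$. It follows that $W_k$ and $S_k'+B_kD_k^T$ differ in sign in at most $2C_1^2\eta^2p^2\le8C_1^2\eta^2q$ positions above the diagonal.

*Step 3: counting.* Fix $\mathcal K$ and the lists from Step 1. The $Mq$ entries above the diagonals of $S_k'+B_kD_k^T$, $k\in\mathcal K$, are polynomials of degree at most three in the loadings, the weights, and the entries of $B_k,D_k$. The number of variables is
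$$v=Jp+Mn+4Mrp\le7\eta Mp^2,$$
which is at most $Mq$ if $\eta\le1/28$.

Warren's theorem says that $m$ polynomials of degree at most $\Delta$ in $v\le m$ real variables realize at most $(8e\Delta m/v)^v$ sign vectors in $\{-,0,+\}^m$ (Warren, 1968; Goldberg and Jerrum, 1995, Corollary 2.1). Here this is at most $\{12e/(7\eta)\}^{7\eta Mp^2}$.

By Step 2, each sign vector is compatible with at most $\exp\{MqH(8C_1^2\eta^2)\}$ choices of $(W_k)_{k\in\mathcal K}$, where $H$ is the binary entropy and $\eta$ is small. Summing over $\mathcal K$, the lists, and the remaining $W_k$, the number of failing tuples is at most
$$2^K\,2^{(K-M)q}\,e^{\vartheta Mp^2},\qquad\vartheta=\eta+7\eta\log\frac{12e}{7\eta}+\tfrac12H(8C_1^2\eta^2).$$
Choose $\eta$ so that $\vartheta\le(\log2)/8$. The ratio of this bound to $2^{Kq-K}$ is then at most $2^{M(4-p^2/8)}$, which is less than one for $p\ge6$. ∎

To turn these matrices into a spectrum, fix a smooth $\psi$ supported in $(0,1)^d$, with $0\le\psi\le1$ and $\psi=1$ on $[1/4,3/4]^d$. For $K=m^d$, list $\{0,\dots,m-1\}^d$ as $z_1,\dots,z_K$. On $[-1/2,1/2]^d$ define
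$$\psi_k(\omega)=\psi(2m\omega-z_k)+\psi(-2m\omega-z_k).$$
These functions are even and have disjoint supports. Each $\psi_k$ equals one on a cube $Q_k$ of volume $4^{-d}/K$. Also $\|\sum c_k\psi_k\|_\beta\le Cm^\beta\max|c_k|$. Consequently, for a small enough $c_1\le1/2$,
$$f_U=a\Big(I+\delta\sum_k\psi_kU_k\Big),\qquad a=\frac{1+L}2,\quad\delta=c_1m^{-\beta}, \tag{7}$$
belongs to $\mathcal F_p$ whenever all $\|U_k\|\le1$.

### 3.2 The Number of Factors

Define
$$\varepsilon_J=(p/J)^{\beta/d},\qquad J_*=\begin{cases}p^2,&\beta\ge d/2,\\[2pt] p\,(p/\log p)^{d/(2\beta)},&\beta<d/2.\end{cases}$$

**Theorem 1.** *Let $J\ge p$.*

*(a) For every $f\in\mathcal F_p$ there is an $S\in\mathcal M_J$ with $(1-C\varepsilon_J)f\preceq S\preceq f$ at all frequencies.*

*(b) If $J\ge CJ_*$, then $\mathcal F_p\subset\mathcal M_J$.*

*(c) If $J\le cJ_*$, there is an $f\in\mathcal F_p$ with the following property. For every $S\in\mathcal M_J$, on a set of frequencies of measure at least $c$, the matrix $f(\omega)-S(\omega)$ has at least $cp$ eigenvalues of modulus at least $c\varepsilon_J$.*

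*Proof.* (a) If $e_n\le1/4$ in (2), then $S=T_n-e_nI$ satisfies
$$\tfrac12I\preceq(1-2e_n)f\preceq S\preceq f\preceq LI.$$
By Lemma 1, $S$ needs at most $Cpn^d$ factors. Take the largest $n$ for which this bound is at most $J$. If there is no such $n$, or if $e_n>1/4$, then $J/p$ is bounded and $S=0$ suffices for large $C$.

(b) Let $\tau$ be the radius in either part of Lemma 2. Choose $n\le C\tau^{-1/\beta}$ with $e_n\le\min(\tau/2,1/4)$, and write
$$f=(T_n-\tfrac12I)+\tfrac12\{I+2(f-T_n)\}.$$
The first term lies between $I/4$ and $LI$, so it needs at most $Cp\tau^{-d/\beta}$ factors. The second lies in the cone of Lemma 2 at every frequency.

Part (i) of that lemma gives a total of $Cp^{1+d/(2\beta)}+p^2$. This settles the case $\beta\ge d/2$, and also the case of bounded $p$. For $\beta<d/2$ and large $p$, put $\theta=d/(2\beta)-1>0$ and use part (ii) with $k=(\theta/4)\log p$. The total is at most
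$$Cp\,(p/\log p)^{d/(2\beta)}+Cp^{2+\theta/2}\le CJ_*.$$

(c) For small $c$, the condition $p\le J\le cJ_*$ forces $p\ge p_0$. Take $m=\lceil\{J/(\eta p)\}^{1/d}\rceil$ in (7), so that $J\le\eta Kp$ and $\delta\asymp\varepsilon_J$.

We check (4). If $\beta\ge d/2$, its first alternative holds when $c\le\eta$. If $\beta<d/2$, then $\varepsilon_J^2\ge c^{-2\beta/d}(\log p)/p$ and $\log J\le\{1+d/(2\beta)\}\log p$. The second alternative then holds for small $c$.

Let $f=f_U$, with $U$ from Lemma 3, and let $S\in\mathcal M_J$. Call $\omega$ *good* if $f(\omega)-S(\omega)$ has at most $\eta p$ eigenvalues of modulus greater than $a\eta\delta$. Suppose more than $K/2$ of the cubes $Q_k$ contain a good frequency $\omega_k$. Taking $S_k=S(\omega_k)/a$ for these cubes and $S_k=0$ for the rest contradicts Lemma 3. So at least $K/2$ cubes contain no good frequency, and their union has measure at least $4^{-d}/2$. ∎

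The criterion of Guinness (2018) is the fraction of the variance left in a valid residual process,
$$u_J(f)=\inf\Big\{\frac{\int\operatorname{tr}(f-S)}{\int\operatorname{tr}f}:\ S\in\mathcal M_J,\ S\preceq f\Big\}.$$
A Gaussian likelihood fit instead targets the Kullback–Leibler divergence per observation,
$$\mathrm{KL}_J(f)=\inf_{S\in\mathcal M_J}\frac1{2p}\int\{\operatorname{tr}(S^{-1}f)-p-\log\det(S^{-1}f)\},$$
where the integrand is infinite if $S$ is singular.

**Corollary 1.** *For $p\le J\le cJ_*$,*
$$\sup_{f\in\mathcal F_p}u_J(f)\asymp(p/J)^{\beta/d},\qquad\sup_{f\in\mathcal F_p}\mathrm{KL}_J(f)\asymp(p/J)^{2\beta/d}.$$
*Both suprema are zero for $J\ge CJ_*$.*

*Proof.* The upper bounds follow from (a) and (b), using $S=I$ for the divergence when $C\varepsilon_J>1/2$. For the lower bounds take $f$ from (c). If $S\preceq f$, the residual has trace at least $c^2p\varepsilon_J$ on a set of measure $c$, whereas $\operatorname{tr}f\le Lp$.

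For general $S$, at least $cp/2$ of the large eigenvalues in (c) have the same sign. By the Courant–Fischer theorem, at least that many eigenvalues $x$ of $f^{-1/2}Sf^{-1/2}$ satisfy $|x-1|\ge c\varepsilon_J/L$. The divergence sums the nonnegative terms $x^{-1}-1+\log x$, each of which is at least a constant times $\min\{(x-1)^2,1\}$. ∎

Moving weather systems have asymmetric cross covariances, which real loadings cannot produce. One remedy is to use complex loadings (Grzebyk and Wackernagel, 1994), with CSD
$$S(\omega)=\sum_{j=1}^J\big\{g_j(\omega)A_jA_j^*+g_j(-\omega)\overline{A_jA_j^*}\big\},\qquad A_j\in\mathbb C^p,\quad g_j\ge0. \tag{8}$$

**Corollary 2.** *Theorem 1 holds for the models (8) and the class of all Hermitian $f$ with $f(-\omega)=\overline{f(\omega)}$, $f\succeq I$, and $\|u^*fu\|_\beta\le L$ for all complex unit $u$.*

*Proof.* The real symmetric matrix
$$f^{\mathbb R}=\begin{pmatrix}\operatorname{Re}f&-\operatorname{Im}f\\ \operatorname{Im}f&\operatorname{Re}f\end{pmatrix}$$
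satisfies the bounds defining $\mathcal F_{2p}$, and $Vf^{\mathbb R}V^*=f$ for $V=(I,\,iI)/\sqrt2$. The constructions in (a) and (b) do not use evenness. Apply them to $f^{\mathbb R}$, conjugate by $V$, and average the result $S(\omega)$ with $\overline{S(-\omega)}$.

For (c), take the real $f$ that Theorem 1 gives for $2J$ factors. If $S$ has the form (8), then $\operatorname{Re}S\in\mathcal M_{2J}$. If $f-S$ is a matrix of rank less than $r$ plus one of norm less than $t$, then $f-\operatorname{Re}S$ is a matrix of rank less than $2r$ plus one of norm less than $t$. So the number of large eigenvalues of $f-S$ is at least half that of $f-\operatorname{Re}S$. ∎

### 3.3 Singular Spectra

The bound $f\succeq I$ plays the role of a nugget. Without it, the error does not vanish at $J_*$, and smoothness beyond two derivatives does not help.

**Theorem 2.** *For $p\ge C$ and $p\le J\le e^{cp}$,*
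$$\sup_{f\in\mathcal G_p}\ \inf_{S\in\mathcal M_J}\ \sup_\omega\|f(\omega)-S(\omega)\|\asymp(p/J)^{\min(\beta,2)/d}.$$

*Proof.* Multilinear interpolation on a grid of $m^d$ frequencies is a nonnegative combination of $m^d$ values of $f$. It uses $pm^d$ factors and has error at most $Cm^{-\min(\beta,2)}$. This gives the upper bound.

For $\beta\le2$, take $m$ as in the proof of Theorem 1(c). Apply Lemma 3 with $\delta=1/2$, which is allowed when $J\le e^{p/(4C_0)}$. For small $c_2$, the function $c_2m^{-\beta}\sum_k\psi_k(I+U_k/2)$ belongs to $\mathcal G_p$. Every $S\in\mathcal M_J$ differs from it somewhere by at least $c_2m^{-\beta}\eta/2$.

For $\beta>2$, put $s=\lfloor p/(d+1)\rfloor$ and $v(\omega)=(1,\cos2\pi\omega_1,\dots,\cos2\pi\omega_d)^T$. Let $f=c_2\,vv^T\otimes I_s$, padded with zeros, with $c_2$ small enough that $f\in\mathcal G_p$. Restrict attention to the first $(d+1)s$ coordinates. There $f=c_2|v|^2P$, where $P(\omega)$ is a projection of rank $s$.

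Suppose $\sup\|f-S\|\le\epsilon$. We may assume that $\epsilon\le c_2/\{2(d+1)\}$ and that the loadings are unit vectors. At each frequency,
$$\sum_jg_j\ge c_2s/2,\qquad\sum_jg_j|(I-P)A_j|^2\le ds\epsilon,\qquad\max_jg_j\le(d+2)c_2.$$
The loadings with $|(I-P)A_j|^2\le4d\epsilon/c_2$ therefore carry weight at least $c_2s/4$, and there are at least $s/\{4(d+2)\}$ of them.

All principal angles between the ranges of $P(\omega)$ and $P(\omega')$ equal the angle between the lines spanned by $v(\omega)$ and $v(\omega')$. On $Q=[1/8,3/8]^d$ this angle is at least $c|\omega-\omega'|$. So each loading is counted only on a subset of $Q$ of diameter at most $C\sqrt\epsilon$. Integrating over $Q$ gives $cp\le CJ\epsilon^{d/2}$. ∎

## 4 Estimation from Incomplete Data

Suppose that $Y$ is Gaussian with CSD $f\in\mathcal F_p$. Component $j$ is observed on a fixed subset $O_j$ of a lattice with $N\ge p$ sites, and the subsets may differ between components. Put
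$$n=\lceil(N/p)^{1/(2\beta+d)}\rceil,\qquad r_N=(p/N)^{2\beta/(2\beta+d)}.$$
We assume that, for some $\lambda>0$,
$$N_{jk}(h):=\#\{x\in O_j:x+h\in O_k\}\ge\lambda N\qquad\text{for all }j,k\text{ and }|h|_\infty\le n.$$
Constants in this section may also depend on $\lambda$. Write $\|F\|_2^2=p^{-1}\int\|F\|_F^2$. Let $R_J$ be the infimum of $\sup_{f\in\mathcal F_p}E\|\hat S-f\|_2^2$ over all estimators $\hat S$ with values in $\mathcal M_J$.

**Theorem 3.** *Let $p\ge p_0$. Then $R_J\asymp r_N+(p/J)^{2\beta/d}$ for $p\le J\le cJ_*$, and $R_J\asymp r_N$ for $J\ge CJ_*$. The unrestricted minimax risk also has order $r_N$.*

*Proof.* For $|h|_\infty\le n$, estimate $\Gamma_{jk}(h)$ by the average of the $N_{jk}(h)$ available products. Parseval's identity gives $\sum_h\Gamma_{jk}(h)^2\le L^2$. By Isserlis' formula and Cauchy–Schwarz, this unbiased estimate has variance at most $2L^2/(\lambda N)$.

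Let $\tilde f$ be the Fourier sum with these coefficients. Truncation gives the best approximation in $\|\cdot\|_2$, so (2) yields
$$E\|\tilde f-f\|_2^2\le Cn^{-2\beta}+Cpn^d/N\le Cr_N.$$
Replace $\tilde f$ by its nearest point in a finite $\sqrt{r_N}$-net of the compact class $\mathcal F_p$. Then apply Theorem 1(a) or (b) to that point. This proves the upper bounds.

For $J\le cJ_*$, Theorem 1(c) gives $R_J\ge c\varepsilon_J^2$. The remaining bound is a standard application of Fano's inequality. Use (7) with $m=bn$, where $b$ is a large fixed integer, and with the admissible tuples from the proof of Lemma 3.

A Hamming ball of radius $Kq/8$ contains at most $2^{0.55Kq}$ tuples. Greedy selection therefore gives $2^{Kq/3}$ admissible tuples at mutual distance at least $Kq/8$. Their spectra satisfy $\|f_U-f_{U'}\|_2^2\ge c\delta^2$.

Under $f_U$, the observations have covariance $a(I+\Delta)$, with $\|\Delta\|\le1/2$ and $\|\Delta\|_F^2\le Np\delta^2$. Their Kullback–Leibler divergence from $N(0,aI)$ is thus at most
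$$Np\delta^2\le b^{-2\beta-d}Kp^2.$$
For large $b$, this is a small fraction of $\log2^{Kq/3}$. Fano's inequality (Tsybakov, 2009, Chapter 2) gives risk at least $c\delta^2\asymp r_N$ for every estimator. ∎

The number of factors that is necessary and sufficient for rate-optimal estimation therefore has order
$$\min\{p\,(N/p)^{d/(2\beta+d)},\ J_*\}.$$

## 5 The Multivariate Matérn Model

Matérn spectra have unbounded dynamic range, so they need a separate argument. On $\mathbb R^d$, let
$$f_{jk}(\omega)=c_{jk}(\alpha_{jk}^2+|\omega|^2)^{-s_{jk}},\qquad s_{jk}=\nu_{jk}+d/2\le\bar s,$$
with positive $\alpha_{jk}$ and $\nu_{jk}$. Let $R(\omega)$ be the coherence matrix, that is, $f(\omega)$ scaled to have unit diagonal. Assume that $\kappa^{-1}I\preceq R(\omega)\preceq\kappa I$. The model is *parsimonious* if $\alpha_{jk}=\alpha$ and $\nu_{jk}=(\nu_j+\nu_k)/2$, in which case $R$ is constant.

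Put $\alpha=\min\alpha_{jk}$ and $\Lambda=\log(1+\Omega^2/\alpha^2)$. For $0\le\epsilon\le1/2$, let $J(\epsilon,\Omega)$ be the least $J$ for which some $S$ of the form (1) satisfies $(1-\epsilon)f\preceq S\preceq f$ on $|\omega|\le\Omega$.

**Theorem 4.** *(a) With $C$ depending only on $\kappa$ and $\bar s$,*
$$J(\epsilon,\Omega)\le C(1+\Lambda)\,p\,\min\{p,\log(p/\epsilon)\}.$$
*In the parsimonious model, $\log(p/\epsilon)$ can be replaced by $\log(1/\epsilon)$.*

*(b) In the parsimonious model, let $G,H$ be sets of components with $\nu_k-\nu_j\ge\gamma>0$ for all $j\in G$ and $k\in H$. If $\sigma_i$ are the singular values of the block $R_{GH}$, then*
$$J(\epsilon,\Omega)\ge\frac{\gamma\Lambda}{\pi\kappa}\sum_i(\sigma_i-\epsilon\kappa)_+.$$

*Proof.* (a) Put $r_i=\alpha^2(2^i-1)$. At most $1+\Lambda/\log2$ of the bands $r_i\le|\omega|^2<r_{i+1}$ meet $|\omega|\le\Omega$. It suffices to treat one band, and to multiply its latent spectra by the indicator of the band.

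Parameterize the band by $|\omega|^2=r_i+\alpha^22^i(1+\cos2\pi\theta)/2$. Rescale the components so that $f$ has unit diagonal at $|\omega|^2=r_i$, where we call its value $R^{(i)}$. Rescaling does not change the number of factors needed. The result is the periodic function
$$F_{jk}(\theta)=R^{(i)}_{jk}\{1+w_{jk}(1+\cos2\pi\theta)/2\}^{-s_{jk}},\qquad0<w_{jk}\le1.$$
For real $\theta$ its diagonal entries lie in $[2^{-\bar s},1]$, so $aI\preceq F\preceq\kappa I$ with $a=2^{-\bar s}/\kappa$.

In the strip $|\operatorname{Im}\theta|\le1/(2\pi)$, the expression in braces has real part greater than $1/2$. So $F$ is analytic there, with $\|F\|\le2^{\bar s}p$. Its Fourier sum $T_n$ therefore has uniform error at most $e'_n=Cpe^{-n}$.

If $e'_n\le a\epsilon/2$, then $T_n-e'_nI$ lies between $(1-\epsilon)F$ and $F$. Lemma 1 with $d=1$ represents it with $Cp\log(p/\epsilon)$ factors. If $e'_n\le a/(4\sqrt p)$, write
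$$F=(T_n-\tfrac a2I)+\tfrac a2\{I+2(F-T_n)/a\}.$$
Lemmas 1 and 2(i) then represent $F$ exactly with $Cp\log p+p^2$ factors.

In the parsimonious model, $F=E(\theta)RE(\theta)$ with $E$ diagonal and $\|E\|^2\le2^{\bar s}$ in the strip. Then $\|F\|\le2^{\bar s}\kappa$, which removes the factor $p$ from $e'_n$.

(b) Work along a ray of frequencies, with $t=\log(1+|\omega|^2/\alpha^2)\in[0,\Lambda]$. After a constant rescaling, $E_tfE_t=R$, where $E_t=\operatorname{diag}(e^{ts_{jj}/2})$. So $S_t=E_tSE_t$ satisfies $S_t\preceq\kappa I$ and $\|S_t-R\|\le\epsilon\kappa$.

Let $a_j(t)$ and $b_j(t)$ be the restrictions of $E_tA_j$ to $G$ and $H$. The $(G,H)$ block of $S_t$ is $\sum g_ja_jb_j^T$, and $g_j(|a_j|^2+|b_j|^2)\le\kappa$. Discard terms with $a_j=0$ or $b_j=0$, and put $u_j=\log(|b_j|/|a_j|)$. Weyl's inequality and the triangle inequality for the sum of singular values give
$$\sum_i(\sigma_i-\epsilon\kappa)_+\le\sum_jg_j|a_j||b_j|\le\sum_j\frac{\kappa}{2\cosh u_j(t)}.$$
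Since $u_j'(t)\ge\gamma/2$, each term on the right has integral at most $\pi\kappa/\gamma$. Integrate over $[0,\Lambda]$. ∎

For example, suppose that $p/2$ rough variables are paired with $p/2$ smoother ones at a fixed coherence. For fixed small $\epsilon$ and $\Lambda\ge1$, the two bounds match, and the number of factors has order $p\Lambda$. For two components the count can be found up to an additive constant.

**Corollary 3.** *In the bivariate parsimonious model with coherence $0<|\rho|<1$ and $\gamma=\nu_2-\nu_1>0$, put $W=\gamma\Lambda/\{4\operatorname{arccosh}(1/|\rho|)\}$. Then $W-1\le J(0,\Omega)\le\lceil W\rceil+2$.*

*Proof.* We may take $\rho>0$. After rescaling, $f$ is proportional to a matrix with entries $f_{11}=1$, $f_{12}=m$ and $f_{22}=m^2/\rho^2$. Here $\log m$ ranges over an interval of length $W\ell$, where $\ell=2\operatorname{arccosh}(1/\rho)$. For $0<s<s'$,
$$\max_{m>0}\frac{(s+s')m-ss'}{m^2}=\cosh^2\{\tfrac12\log(s'/s)\}, \tag{9}$$
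and the maximum is attained between $s$ and $s'$.

Cover the range of $m$ using $\lceil W\rceil+1$ slopes $s$ in geometric progression with ratio $e^\ell$. For $m$ between consecutive slopes $s,s'$, take the convex combination of the outer products of $(1,s)$ and $(1,s')$ whose off-diagonal entry is $m$. By (9), its last entry satisfies $(s+s')m-ss'\le m^2/\rho^2$. The loading $(0,1)$ supplies the remainder.

Conversely, suppose that a subinterval $(s,s')$ of the range of $m$ contains the slope $y/x$ of no loading $(x,y)$. Then $(y-sx)(y-s'x)\ge0$ for every loading, so an exact representation requires $m^2/\rho^2-(s+s')m+ss'\ge0$. By (9), $\log(s'/s)\le\ell$. The $J$ slopes cut the range into at most $J+1$ such pieces, so $J+1\ge W$. ∎

The bivariate model in the simulations of Guinness (2018) has $\rho=0.8$ and $\gamma=1/2$. Five factors reproduce it exactly at all frequencies up to $1000$ times its inverse range.

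## 6 Discussion

The results reconcile the two views of the LMC described in Section 1. Every smooth, nonsingular, symmetric model on the lattice is exactly an LMC, but in the worst case this takes order $J_*\ge cp^2$ factors. With fewer, the worst-case error is $(p/J)^{\beta/d}$, however the model is fitted. For the multivariate Matérn model, unequal smoothness can rule out any finite representation over all frequencies, yet each additional octave costs only a bounded number of factors. The bound in Theorem 1(a) also controls prediction. If $(1-\epsilon)f\preceq S\preceq f$, the variance of every linear combination is preserved within a factor $1-\epsilon$. Cokriging under $S$ then has mean squared error at most $(1-\epsilon)^{-1}$ times the optimum, for any pattern of missing values.

Theorems 1–3 are worst-case statements, and particular spectra can need far fewer factors. The hard spectra are found by counting, and we have not optimized the constants. We have also not given an algorithm that finds the best $J$-factor decomposition of a given spectrum. The dependence on $\epsilon$ in Theorem 4, and the order in $p$ of the exact Matérn count, remain open.
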